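# A Single-Exponential FPT Algorithm for Min-Sum Cycle Packing in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an edge-weighted graph and an integer $k$, the Min-Sum Cycle Packing problem asks for $k$ vertex-disjoint cycles of minimum total weight. Bentert et al. (SODA 2025) showed that it is W[1]-hard and solvable in $n^{O(k^6)}$ time. They left open whether it is fixed-parameter tractable on planar graphs. We prove that it is, with a deterministic algorithm that runs in $2^{O(k)}L^{O(1)}$ time on inputs of length $L$. The proof uses a greedy-and-exchange argument that resembles one from the kernelization of set packing problems. It produces polynomially many spanning trees, one of which contains all but $O(k)$ edges of an optimal solution. The same argument lowers the exponent for general graphs from $O(k^6)$ to $O(k\log k)$.

**Keywords:** Parameterized complexity, Cycle packing, Planar graphs, Tree packing

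## 1 Introduction

This paper studies how hard it is to find disjoint cycles of minimum total weight, when the number of cycles is the parameter. We begin with the background of the question.

Deciding whether a graph has $k$ vertex-disjoint cycles is one of the oldest problems in parameterized complexity. By the Erdős–Pósa theorem [6], a graph without such cycles has a feedback vertex set of size $O(k\log k)$, and hence small treewidth. This leads to fixed-parameter tractable (FPT) algorithms; see Lokshtanov et al. [13] for the history and a refinement. With weights, the argument breaks down. A graph of large treewidth has many disjoint cycles, but they need not be the cheapest ones.

> **Min-Sum Cycle Packing**
> **Input:** An undirected graph $G$, weights $w\colon E(G)\to\mathbb Z_{>0}$, and an integer $k\ge1$.
> **Task:** Find $k$ pairwise vertex-disjoint cycles of minimum total weight, or report that $G$ has no $k$ disjoint cycles.

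**Packing short cycles.** Bentert et al. [3] gave an $n^{O(k^6)}$ time algorithm for this problem and proved it W[1]-hard. On planar graphs, they obtained an FPT algorithm for the special case Shortest Cycle Packing, in which each of the $k$ cycles must be a shortest cycle of $G$. Agrawal et al. [1] have since continued the study of packings of shortest cycles.

Bentert et al. left open whether Min-Sum Cycle Packing itself is FPT on planar graphs. Here the cycles of a solution may have very different weights. They may also have arbitrarily many vertices, so deleting layers in the style of Baker can destroy the solution.

**Our contribution.** We answer this question positively, with a running time of $2^{O(k)}L^{O(1)}$ (Theorem 4.4). For general graphs, we give an algorithm that uses $n^{O(k\log k)}L^{O(1)}$ time and polynomial space (Theorem 5.1).

Our proof shares the idea of an exchange step with the kernel of Jansen, Lamme, and Verhaegh [10] for rejection-proof set packing. They build a maximal packing greedily. If it is large, the instance is decided, and otherwise its union is a hitting set. They then use the disjoint petals of a large sunflower as replacements for a set in the solution.

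We consider the cycles that are lighter than the average cycle of an optimal solution. A maximal packing of these cycles is small, and its union hits them all. The sunflower lemma is not available, because cycles have unbounded size. We only need sunflowers with an empty core, however, and the Erdős–Pósa theorem supplies them. If an optimal solution entered and left the greedy cycles often, then their union would contain enough disjoint cycles to replace the solution by a cheaper one.

The remaining steps draw on several known ideas.

- Outside the greedy cycles the girth is large, so the planar dual is highly connected. We pack spanning trees in the dual, as Karger [11] does for minimum cuts. This gives a spanning tree of $G$ that misses only $O(k)$ edges of the solution.
- To optimize over such solutions, we contract the tree while keeping all degrees bounded. This combines the clusters of Frederickson [8] with the merge sequences of Guillemot and Marx [9]. The dynamic program over connected sets of clusters follows Bonnet et al. [4].
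- We count cycles through their turning angles, a device from planar loop models [2]. This avoids storing which path ends are connected, and makes the running time single-exponential.

For general graphs we use that short paths are unique in graphs of large girth, as in the counting of light cycles [15]. We claim no novelty for this ingredient or for the greedy removal of short cycles; compare [3, 13].

**Organization.** Section 2 collects the tools we use, and Section 3 contains the exchange argument. We treat planar graphs in Section 4 and general graphs in Section 5, and close with open questions in Section 6. The statement marked (★) is proved in the appendix.

## 2 Preliminaries

Graphs are simple and undirected unless stated otherwise. The input graph has $n\ge3$ vertices, weights are written in binary, and $L$ is the input length. We assume $k\le n$ and write $\log k$ for $\log_2(k+1)$.

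A *$k$-packing* is the edge set of $k$ pairwise vertex-disjoint cycles. It has at most $n$ edges. The *girth* of a weighted graph is the minimum weight of a cycle, or $\infty$ if there is none. A cycle of minimum weight can be found in polynomial time.

**Lemma 2.1** ([6]; planar case [12]). *A graph without $\ell$ vertex-disjoint cycles has a set of $O(\ell\log\ell)$ vertices that meets every cycle. If the graph is planar, then $5(\ell-1)$ vertices suffice.*

**Lemma 2.2** ([14, 16]; algorithm [5]). *A $2p$-edge-connected multigraph has $p$ edge-disjoint spanning trees, and they can be found in polynomial time.*

**Drawings.** A planar graph has a crossing-free straight-line drawing on an integer grid of polynomial size, and one can be computed in polynomial time [7]. After applying $(x,y)\mapsto(x,My+x)$, where $M$ exceeds the width of the grid, no edge is horizontal.

In such a drawing, we order the edges at each vertex by their angle in $(0,2\pi)$, measured counterclockwise from the positive $x$-direction. A vertex of a directed cycle $C$ is *in-first* if its incoming edge precedes its outgoing edge in this order, and *out-first* otherwise. Define
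$$\operatorname{score}(C)=\#\text{downward edges}-\#\text{upward edges}+\#\text{out-first vertices}-\#\text{in-first vertices}.$$

**Lemma 2.3** (★). *A directed cycle has score $2$ if it runs counterclockwise, and score $-2$ if it runs clockwise.*

## 3 An exchange argument for minimum-weight packings

We start with a greedy packing. Put $G_0=G$. For $j=1,\dots,k-1$, as long as $G_{j-1}$ has a cycle, let $D_j$ be a minimum-weight cycle of $G_{j-1}$ and put $G_j=G_{j-1}-V(D_j)$. Let $s\le k-1$ be the number of cycles obtained.

For the analysis, suppose that $G$ has a $k$-packing. Fix one of minimum weight, call it $J$, and put $\lambda=w(J)/k$. A cycle is *light* if its weight is less than $\lambda$. Let $r\in\{0,\dots,s\}$ be the largest index for which $D_1,\dots,D_r$ are all light, and put $S=V(D_1)\cup\dots\cup V(D_r)$. Our algorithms do not know $r$, so they try every value.

The first lemma says that $S$ is a hitting set for the light cycles.

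**Lemma 3.1.** *The graph $G_r=G-S$ has girth at least $\lambda$.*

*Proof.* Suppose that $G_r$ has a light cycle $C$. If $r<k-1$, then $D_{r+1}$ exists and is light, contrary to the choice of $r$. If $r=k-1$, then $D_1,\dots,D_r,C$ form a $k$-packing of weight less than $k\lambda=w(J)$, contrary to the choice of $J$. ∎

The set $S$ can be arbitrarily large. What we can bound is how often $J$ enters and leaves the greedy cycles. A *contact* is an edge of $J$ that has an end in $S$ and lies on none of $D_1,\dots,D_r$. Thus every edge of $J$ is a contact, lies on one of these cycles, or belongs to $G_r$.

**Lemma 3.2.** *There are $O(k\log k)$ contacts. If $G$ is planar, there are fewer than $60k$.*

*Proof.* Let $H$ be the graph formed by the edges of $J$ and of $D_1,\dots,D_r$. Then
$$w(H)\le w(J)+(k-1)\lambda<2w(J).$$
If $H$ had $2k$ vertex-disjoint cycles, then the $k$ lightest of them would weigh at most $w(H)/2<w(J)$ in total. This is impossible. By Lemma 2.1, all cycles of $H$ are met by a vertex set $X$ of size $O(k\log k)$. If $G$ is planar, we may take $|X|\le5(2k-1)$.

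Every vertex of $H$ has degree between $2$ and $4$. As $H-X$ is a forest,
$$|E(H)|\le|V(H)|-|X|+4|X|.$$
A vertex $v\in S$ is incident with exactly $\deg_H(v)-2$ contacts. The number of contacts is therefore at most
$$\sum_{v\in V(H)}(\deg_H(v)-2)=2\bigl(|E(H)|-|V(H)|\bigr)\le6|X|.$$
Both bounds follow. ∎

## 4 A single-exponential algorithm for planar graphs

In this section $G$ is planar. We may assume that it is connected, because adding bridges between its components preserves planarity and creates no cycles. We first show that $J$ almost lies in a tree that we can compute.

**Lemma 4.1.** *In polynomial time, one can compute a list of at most $kn$ spanning trees of $G$ with the following property. If $G$ has a $k$-packing, then the list contains a tree $T$ with $|J\setminus E(T)|\le63k$.*

*Proof.* For each $i\in\{0,\dots,s\}$, we construct acyclic edge sets $F_1,\dots,F_n\subseteq E(G_i)$. If $G_i$ is a forest, all of them equal $E(G_i)$. Otherwise, let $g$ be the girth of $G_i$ and define
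$$c(e)=\min\{2n,\ \lceil 2n\,w(e)/g\rceil\}.$$
Every cycle of $G_i$ has total $c$-value at least $2n$.

Fix a plane embedding of $G_i$. Let $G^*$ be its dual, with the dual of each edge $e$ replaced by $c(e)$ parallel copies. We claim that $G^*$ is $2n$-edge-connected.

Consider a nonempty proper subset of the faces, and the edges of $G_i$ that have a face from this subset on exactly one side. There is at least one such edge, since the dual is connected. Each vertex is incident with an even number of them. Hence they contain a cycle, and the corresponding cut of $G^*$ has at least $2n$ edges. This proves the claim.

By Lemma 2.2, we can compute edge-disjoint spanning trees $T_1^*,\dots,T_n^*$ of $G^*$. Let $F_p$ consist of the edges of $G_i$ that have no copy in $T_p^*$. A cycle of $G_i$ separates the faces inside it from those outside, so one of its edges has a copy in $T_p^*$. Thus $F_p$ is acyclic.

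For each $p$, add to $F_p$ all but one edge of each of $D_1,\dots,D_i$. These cycles are vertex-disjoint from each other and from $G_i$, so the result is acyclic. Extend it to a spanning tree of $G$, and put that tree on the list.

Now consider $i=r$, and let $J'=J\cap E(G_r)$. If $G_r$ is a forest, then $J'\subseteq F_1$. Otherwise $g\ge\lambda$ by Lemma 3.1, so $w(J')\le kg$. An edge $e$ is missing from at most $c(e)$ of the sets $F_p$. Hence
$$\sum_{p=1}^n|J'\setminus F_p|\le\sum_{e\in J'}c(e)\le\frac{2n\,w(J')}{g}+|J'|\le(2k+1)n.$$

In either case, some $F_p$ misses at most $2k+1$ edges of $J'$. The corresponding tree also misses at most $k-1$ edges on $D_1,\dots,D_r$, and fewer than $60k$ contacts by Lemma 3.2. The total is at most $63k$. ∎

It remains to optimize over packings that have few edges outside a given tree. We do this for a more general labeling problem.

A *skeleton* is a pair $(A,B)$, where $A$ is a planar graph of maximum degree at most $3$ and $B$ is a spanning tree of $A$. We call the vertices of $A$ *nodes*, and the edges of $A$ outside $B$ *links*. For a partition $\mathcal P$ of the nodes, $A/\mathcal P$ is the simple graph on $\mathcal P$ in which two parts are adjacent if an edge of $A$ joins them. We define $B/\mathcal P$ in the same way. The parts are called *clusters*.

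**Lemma 4.2.** *Given a skeleton $(A,B)$, one can compute in polynomial time a sequence of partitions of its nodes. The sequence starts with singletons, ends with one cluster, and merges two clusters in each step. Every partition $\mathcal P$ in it satisfies:*

1. *each cluster induces a subtree of $B$, and at most three edges of $B$ leave it;*
2. *$A/\mathcal P$ has maximum degree at most $48$.*

*Proof.* The partition into singletons has both properties. Suppose that $\mathcal P$ has both properties and consists of $h\ge2$ clusters.

The graph $B/\mathcal P$ is a tree of maximum degree at most $3$. Its degrees are positive and sum to $2h-2$, so more than $h/2$ clusters have degree at most $2$ in it. Pair each such cluster $X$ with one of its neighbors $X'$ in $B/\mathcal P$. Every cluster occurs in at most four pairs.

The clusters are connected, so $A/\mathcal P$ is planar and its degrees sum to less than $6h$. Summed over all pairs, the quantity $\deg_{A/\mathcal P}(X)+\deg_{A/\mathcal P}(X')$ is therefore less than $24h$. For some pair it is less than $48$, and we merge that pair.

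The new cluster induces a subtree of $B$ that is left by at most $2+3-2=3$ edges of $B$. It is adjacent to fewer than $48$ clusters. The number of neighbors of any other cluster does not increase. ∎

Fix a finite alphabet $\Sigma$ that contains a symbol *blank*.

> **Sparse Labeling**
> **Input:** A skeleton $(A,B)$ and integers $q\ge1$ and $t$. For each node, a list of *permitted* assignments of labels from $\Sigma$ to its incident edges, each with a nonnegative integer cost and a score in $\{-2,\dots,2\}$.
> **Task:** Find a labeling of $E(A)$ of minimum total cost that is permitted at every node, has total score $t$, and has at most $q$ non-blank links, or report that there is none.

Costs and scores are summed over the nodes. The number of non-blank edges of $B$ is not restricted.

**Lemma 4.3.** *Sparse Labeling can be solved in time $2^{O(q)}$ times a polynomial in the input length.*

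*Proof.* Let $N$ be the number of nodes. A *partial labeling* of a node set $U$ labels all edges that have an end in $U$, such that:

- it is permitted at every node of $U$;
- every link with exactly one end in $U$ is blank;
- at most $q$ links are non-blank.

Its cost and score are summed over the nodes of $U$. Its *signature* consists of its score, its number of non-blank links, and the labels of the edges of $B$ that leave $U$. A *table* for $U$ holds one cheapest partial labeling for each signature that occurs.

We use the partitions of Lemma 4.2. If $U$ is a union of at most $q+2$ clusters, then its table has at most $(4N+1)(q+1)|\Sigma|^{3(q+2)}$ entries.

*Combining two sets.* Let $U_1$ and $U_2$ be disjoint. Call partial labelings of $U_1$ and $U_2$ *compatible* if they agree on the edges of $B$ between the two sets and together have at most $q$ non-blank links. Links between the sets are blank in both labelings. The union of compatible labelings is therefore a partial labeling of $U_1\cup U_2$, and its cost is the sum of their costs. Both compatibility and the signature of the union depend only on the two signatures.

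Conversely, consider a partial labeling of $U_1\cup U_2$ in which all links between $U_1$ and $U_2$ are blank. It is the union of its two restrictions, and these are compatible. Replacing each restriction by the table entry with the same signature preserves the signature of the union and does not increase its cost.

*Groups.* A *group* of a partition $\mathcal P$ is a nonempty set of at most $q+1$ clusters that induces a connected subgraph of $A/\mathcal P$. A group containing a cluster $Z$ is the set of clusters visited by some walk of at most $2q$ steps from $Z$. By property 2, there are $2^{O(q)}$ such groups, and we can list them.

We go through the sequence of partitions and maintain a table for the union of every group. In the first partition, a group is incident with at most $3(q+1)$ edges, so we try all labelings.

*One merge.* Suppose that $\mathcal P'$ arises from $\mathcal P$ by merging $X$ and $X'$ into $Z$. A group of $\mathcal P'$ that avoids $Z$ is also a group of $\mathcal P$, so its table is known. For a group $\mathcal K$ of $\mathcal P'$ that contains $Z$, put
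$$\mathcal K^-=(\mathcal K\setminus\{Z\})\cup\{X,X'\}.$$
This is a set of at most $q+2$ clusters of $\mathcal P$, with the same union as $\mathcal K$. We compute a table for the union of every nonempty $\mathcal S\subseteq\mathcal K^-$, in order of increasing $|\mathcal S|$.

If $\mathcal S$ is a group of $\mathcal P$, its table is known. This includes the case $|\mathcal S|=1$.

Otherwise, consider any partial labeling of $\bigcup\mathcal S$. Its non-blank links do not connect all clusters of $\mathcal S$. If they did, then $\mathcal S$ would be connected in $A/\mathcal P$ and would have at most $q+1$ members, so it would be a group. Hence $\mathcal S$ splits into two nonempty subsets with only blank links between them.

We therefore obtain the table for $\mathcal S$ by trying all splits and all compatible pairs of table entries, keeping a cheapest union for each signature.

*Running time.* There are $N-1$ merges. Each involves $2^{O(q)}$ groups, at most $3^{q+2}$ splits per group, and $2^{O(q)}N^2$ pairs of entries per split. The answer is a cheapest entry of score $t$ in the table for the set of all nodes. ∎

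We can now prove the main result.

**Theorem 4.4.** *Min-Sum Cycle Packing on planar graphs can be solved deterministically in $2^{O(k)}L^{O(1)}$ time.*

*Proof.* Draw $G$ as in Section 2. For each tree $T$ on the list of Lemma 4.1, we build an instance of Sparse Labeling with $q=63k$ and $t=2k$.

*The skeleton.* Let $v$ be a vertex of $G$, and let $e_1,\dots,e_d$ be its edges in order of angle. Replace $v$ by a path on the nodes $(v,e_1),\dots,(v,e_d)$. For each edge $e=uv$ of $G$, join $(u,e)$ to $(v,e)$ by an edge that we identify with $e$.

The resulting graph $A$ has maximum degree at most $3$. It is planar, because each path follows the order of the edges around its vertex. The paths together with $E(T)$ form a spanning tree $B$ of $A$. The links are exactly the edges of $G$ outside $T$.

*The labels.* An edge of $G$ is labeled *blank*, *upward*, or *downward*. The last two labels select the edge and give it a direction. An edge on the path of $v$ is labeled by a subset of $\{\mathrm{in},\mathrm{out}\}$, which records the selected edges at $v$ seen so far.

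At the node $(v,e_i)$, let $a$ be the label of the preceding path edge, with $a=\emptyset$ if $i=1$. An assignment is permitted if it obeys the following rules.

- If $e_i$ is blank, put $a'=a$.
- If $e_i$ enters $v$, require $\mathrm{in}\notin a$ and put $a'=a\cup\{\mathrm{in}\}$.
- If $e_i$ leaves $v$, require $\mathrm{out}\notin a$ and put $a'=a\cup\{\mathrm{out}\}$.
- If $i<d$, the next path edge must have label $a'$. If $i=d$, require $a'=\emptyset$ or $a'=\{\mathrm{in},\mathrm{out}\}$.

These rules say that $v$ has either no selected edge, or exactly one incoming and one outgoing edge. The labels on its path are then determined. So the labelings permitted at all nodes correspond exactly to the collections of vertex-disjoint directed cycles in $G$.

*Costs and scores.* The cost at $(v,e_i)$ is $w(e_i)$ if $e_i$ leaves $v$, and $0$ otherwise. The score at $(v,e_i)$ is the sum of two terms, each of which is $0$ unless specified here.

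- If $e_i$ leaves $v$, the first term is $+1$ when $e_i$ is downward and $-1$ when it is upward.
- If $e_i$ is selected and $a'=\{\mathrm{in},\mathrm{out}\}$, the second term is $+1$ when $e_i$ enters $v$ and $-1$ when it leaves $v$.

The second term thus contributes $+1$ for each out-first vertex and $-1$ for each in-first vertex. The total cost is the weight of the cycles. By Lemma 2.3, the total score is twice the difference between the number of counterclockwise cycles and the number of clockwise cycles.

*Correctness.* A labeling of score $2k$ describes at least $k$ disjoint cycles. Keeping $k$ of them gives a $k$-packing whose weight is at most the cost of the labeling.

Conversely, suppose that $G$ has a $k$-packing. Directing all cycles of $J$ counterclockwise gives a labeling of score $2k$ and cost $w(J)$. For the tree promised by Lemma 4.1, this labeling has at most $63k$ non-blank links.

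We solve all instances by Lemma 4.3 and return the lightest packing found. If no instance has a solution, then $G$ has no $k$-packing. There are at most $kn$ instances, so the running time is as claimed. ∎

## 5 A faster XP algorithm for general graphs

Lemmas 3.1 and 3.2 do not need planarity. They give $J$ a description that is short enough for brute force.

**Theorem 5.1.** *Min-Sum Cycle Packing can be solved deterministically in $n^{O(k\log k)}L^{O(1)}$ time and polynomial space.*

*Proof.* Suppose that $G$ has a $k$-packing. Let $b=O(k\log k)$ be the upper bound on the number of contacts from Lemma 3.2. We describe $J$ in three parts. The first part is the set of contacts.

The second part consists of the edges of $J$ on $D_1,\dots,D_r$. All degrees in $J$ are even, so the contacts determine the parity of every degree in $J\cap E(D_j)$. This edge set is therefore determined by whether it contains one fixed edge of $D_j$. One bit per cycle suffices.

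The third part is $J'=J\cap E(G_r)$. It consists of at most $k$ cycles and some paths. Each end of a path is incident with a contact, and each contact has at most one end outside $S$. Hence there are at most $b$ paths.

Let $g\ge\lambda$ be the girth of $G_r$. Traverse each component of $J'$, starting from an end if it is a path, and cut it up in rounds. In each round, cut off the longest initial segment of weight less than $g/2$, which may have no edges. Then cut off the next edge, if there is one.

Every round except the last on its component removes weight at least $g/2$. As $w(J')\le k\lambda$, there are at most $2k+(k+b)$ rounds in total. If $g=\infty$, each component takes one round and the same bound holds.

Each segment is a path of weight less than $g/2$. It is the unique minimum-weight path between its ends in $G_r$, since a second path of no larger weight would yield a cycle of weight less than $g$. So $J'$ is determined by at most $3k+b$ vertex pairs and at most $3k+b$ edges.

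The algorithm tries every value of $r$ and all $n^{O(k\log k)}$ descriptions of this form. For each one, it assembles the described edge set and tests whether it is a $k$-packing. It returns the lightest packing found, or reports that there is none. Only the current description and the best packing need to be stored. ∎

## 6 Conclusion and discussion

We have shown that Min-Sum Cycle Packing is FPT on planar graphs, which answers the question of Bentert et al. [3]. The running time is single-exponential in $k$. Both of our algorithms rest on the fact that an optimal solution has few contacts with a greedy packing of light cycles.

We prove no lower bounds, and three questions remain. Can the planar case be solved in $2^{o(k)}L^{O(1)}$ time? Is the problem FPT on every proper minor-closed class? Can the exponent in Theorem 5.1 be reduced to $O(k)$? In our proof, its logarithmic factor comes only from the Erdős–Pósa bound in Lemma 3.2.

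## A Omitted proof from Section 2

*Proof of Lemma 2.3.* Let $C$ be a directed cycle. At a vertex $v$ of $C$, let $\alpha_v$ and $\beta_v$ be the angles in $(0,2\pi)$ of its incoming and outgoing edge, both seen from $v$.

The signed turning angle $\theta_v\in(-\pi,\pi)$ is congruent to $\beta_v-\alpha_v-\pi$ modulo $2\pi$. Hence
$$\theta_v=\begin{cases}\beta_v-\alpha_v-\pi&\text{if $v$ is in-first,}\\ \beta_v-\alpha_v+\pi&\text{if $v$ is out-first.}\end{cases}$$

For an edge of $C$ directed from $u$ to $v$, the difference $\beta_u-\alpha_v$ equals $\pi$ if the edge is downward and $-\pi$ if it is upward. Summing over $C$ gives
$$\sum_v\theta_v=\pi\cdot\operatorname{score}(C).$$
The turning angles of a simple polygon sum to $2\pi$ when it is traversed counterclockwise, and to $-2\pi$ when it is traversed clockwise. The lemma follows. ∎
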